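\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[A short proof for the $t$-PushTASEP]
{The stationary distribution of the inhomogeneous $t$-PushTASEP: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer, Martin and Williams proved that the ASEP polynomials at $q=1$ give
the stationary distribution of the multispecies $t$-PushTASEP on a ring with
site-dependent rates. We deduce this theorem directly from the relations
that define the polynomials. A jump of the process is a limit of powers of a
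single word in the affine Hecke algebra, and it follows that one random
transposition interchanges the rates of two neighbouring sites. Carrying one
rate all the way around the ring completes the proof. As a by-product, we
extend to $t>0$ the symmetry of the path of the process under permutation of
the rates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{ASEP polynomials} $F_\eta(x_1,\dots,x_n;q,t)$ of Cantini, de Gier
and Wheeler \cite{CdGW15} refine the Macdonald polynomials. Setting $q$ and
all the $x_i$ equal to $1$ yields the stationary weights of the multispecies
exclusion process on a ring. Ayyer, Martin and Williams \cite{AMW24} showed
that for $q=1$ and arbitrary positive $x_i$ one obtains the stationary
weights of another particle system, the \emph{inhomogeneous multispecies
$t$-PushTASEP}. The purpose of this article is to give a short and elementary
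proof of their theorem.

The existing approaches pass through substantial auxiliary constructions.
The argument of \cite{AMW24} first treats particles of distinct species,
using the multiline diagram formula of Corteel, Mandelshtam and Williams
\cite{CMW22}. It then merges species, by extending factorisation results of
Alexandersson and Sawhney \cite{AS19} for nonsymmetric Macdonald polynomials.
Ben Dali and Williams \cite{BDW26} follow a similar plan for interpolation
polynomials, and Ayyer and Martin \cite{AM23} treat $t=0$ by reversing time
in a process on multiline diagrams. Aggarwal, Nicoletti and Petrov
\cite{ANP23} construct the stationary distribution from fused vertex models
on a cylinder. The work closest to ours is that of Ayyer and Kuniba
\cite{AK25,AK26}. They identify the generator with an alternating sum of
derivatives of transfer matrices, one for each fundamental representation of
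a quantum affine algebra. This reduces the problem to a commuting
discrete-time chain, which they solve in matrix product form.

We also use a commuting chain, but we obtain the commutation from the
definition of the dynamics. One lap of the moving particle around the ring is
a product of $n-1$ Hecke generators and a rotation, and a complete jump is
the limit of the powers of this product (Lemma~\ref{lem:laps}). The Hecke
relations then show in a few lines how to interchange two neighbouring rates
(Proposition~\ref{prop:Q}). These two steps are the new part of the argument.
They make it unnecessary to use any formula for the ASEP polynomials, or any
multiline diagram, fusion procedure or matrix product, and they apply to
repeated species without change.

The remaining ideas are borrowed. The description of a jump by successive
rejections is in \cite[Section 2.1]{AMW24}. For Hecke generators as
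stochastic matrices see \cite{Buf20}, and for Markov operators that swap the
parameters of a particle system see \cite{PS22}. The vector form of the qKZ
relations in Proposition~\ref{prop:F} is standard \cite{KT07,CdGW15}. Defant
\cite{Def24} reads these relations as Markov moves in his stoned exclusion
processes, to which our commuting chain is closely related. Carrying one
parameter around the ring goes back to Yang \cite{Yan67}, and Di Francesco
and Zinn-Justin \cite{DFZJ05} combined intertwining relations with the
Perron--Frobenius theorem to study a loop model.

\subsection{Definition of the $t$-PushTASEP}\label{sec:dynamics}

Fix $n\geq2$, a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ with
$\lambda_n=0$, a number $t\in[0,1)$, and positive numbers
$\x=(x_1,\dots,x_n)$. The state space is the set $S_\lambda$ of
rearrangements $\eta$ of $\lambda$. The sites $1,\dots,n$ are placed
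clockwise on a ring and are read modulo $n$. We call $\eta_j$ the
\emph{species} of the particle at site $j$. Smaller species are
\emph{weaker}, and a particle of species $0$ is a \emph{vacancy}.

A bell rings at site $j$ at rate $1/x_j$. It has no effect if $\eta_j=0$.
Otherwise the particle at $j$ becomes \emph{active}. An active particle of
species $h$ lists the weaker particles in clockwise order from its position.
Their number $m$ is the number of parts of $\lambda$ smaller than $h$; the
site $j$ is never on the list. The active particle takes the place of the
$k$th particle on the list with probability
\begin{equation}\label{eq:choice}
\frac{t^{k-1}}{1+t+\dots+t^{m-1}},\qquad 1\leq k\leq m,
\end{equation}
and the displaced particle becomes active in turn. This instantaneous
cascade ends when a vacancy is displaced, and site $j$ is left vacant.

Let $B_j(\eta,\eta')$ be the probability that a bell at $j$ turns $\eta$ into
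$\eta'$. The $t$-PushTASEP with \emph{content} $\lambda$ is the Markov chain
with generator
\[
Q(\x)=\sum_{j=1}^n\frac{1}{x_j}\,(B_j-I).
\]
Distributions are row vectors, so the factors in a product of stochastic
matrices act from left to right.

\subsection{Main results}

The ASEP polynomials $F_\eta$ and the Macdonald polynomial $P_\lambda$ are
recalled in Section~\ref{sec:background}.

\begin{thm}[{\cite[Theorem 1.1]{AMW24}}]\label{thm:main}
The $t$-PushTASEP with content $\lambda$ has a unique stationary
distribution, namely
\[
\pi_\lambda(\eta)=\frac{F_\eta(\x;1,t)}{P_\lambda(\x;1,t)},
\qquad \eta\in S_\lambda.
\]
\end{thm}

For $t=0$, Ayyer and Martin \cite[Theorem 2]{AM23} proved that the path of
the process on an interval of sites has a law which is symmetric in the
rates of the other sites. Both \cite{AM23} and \cite{AMW24} ask what happens
for $t>0$. Our method gives the following answer.

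\begin{thm}\label{thm:path}
Let $1\leq k<n$. Start the $t$-PushTASEP either from its stationary
distribution, or from a distribution $\mu$, not depending on $\x$, such that
\begin{equation}\label{eq:mallows}
\mu(\dots,\eta_{i+1},\eta_i,\dots)=t\,\mu(\dots,\eta_i,\eta_{i+1},\dots)
\quad\text{whenever $k<i<n$ and $\eta_i>\eta_{i+1}$.}
\end{equation}
Then the law of the whole trajectory on the sites $1,\dots,k$ is unchanged by
permuting $x_{k+1},\dots,x_n$.
\end{thm}

Section~\ref{sec:basic} describes how the generator changes when the
parameters are transposed or rotated. Section~\ref{sec:background} shows that
the ASEP polynomials change in the same way. Theorem~\ref{thm:main} is
deduced in Section~\ref{sec:proof}, and Theorem~\ref{thm:path} in
Section~\ref{sec:path}.

\section{Basic properties of the $t$-PushTASEP}\label{sec:basic}

For a vector of length $n$, such as $\eta$ or $\x$, let $s_i$ exchange the
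entries in positions $i$ and $i+1$, and let
$\rho(\eta_1,\dots,\eta_n)=(\eta_n,\eta_1,\dots,\eta_{n-1})$.

\subsection{Jumps as repeated laps}

\begin{defn}
Let $M_i$ be the stochastic matrix on $S_\lambda$ of the following move. If
$\eta_i\leq\eta_{i+1}$, replace $\eta$ by $s_i\eta$. If $\eta_i>\eta_{i+1}$,
replace $\eta$ by $s_i\eta$ with probability $t$, and otherwise do nothing.
Let $\Omega$ be the matrix of the deterministic move $\eta\mapsto\rho\eta$.
\end{defn}

Clearly $\Omega M_i=M_{i-1}\Omega$, and moves on disjoint pairs of positions
commute. The $M_i$ also satisfy the Hecke relations. This is well known, but
we include the check.

\begin{lem}\label{lem:hecke}
We have $M_i^2=(1-t)M_i+tI$ and, if $n\geq3$,
$M_{i-1}M_iM_{i-1}=M_iM_{i-1}M_i$.
\end{lem}

\begin{proof}
A weakly increasing relabelling of the species commutes with each move,
because exchanging two equal entries has no effect. So we may assume that the
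entries involved are distinct. Put $u=1-t$. A move sends $[12]$ to $[21]$ and
$[21]$ to $t[12]+u[21]$. This $2\times2$ matrix has trace $u$ and determinant
$-t$, which gives the first relation. Both sides of the second act by
\begin{align*}
[123]&\mapsto[321],\\
[132]&\mapsto t[231]+u[321],\\
[213]&\mapsto t[312]+u[321],\\
[231]&\mapsto t^2[132]+tu\bigl([231]+[312]\bigr)+u^2[321],\\
[312]&\mapsto t^2[213]+tu\bigl([231]+[312]\bigr)+u^2[321],\\
[321]&\mapsto t^3[123]+t^2u\bigl([132]+[213]\bigr)
 +tu^2\bigl([231]+[312]\bigr)+(tu+u^3)[321].\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:laps}
Let $Z_j=M_jM_{j+1}\cdots M_{j+n-2}\,\Omega$. Then
$B_j=\lim_{r\to\infty}Z_j^{\,r}$.
\end{lem}

\begin{proof}
Call the particle at $j$ active, even if it is a vacancy, and let it visit
the sites $j+1,\dots,j+n-1$ in order. At a site whose occupant is weaker, it
settles with probability $1-t$, and the occupant continues the journey as the
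active particle. In all other cases it passes by. At the end, put the active
particle at site $j$. Call this procedure a \emph{lap}.

The matrix of a lap is $Z_j$. Indeed, just before $M_p$ acts, position $p$
stores the active particle and position $p+1$ stores the occupant of site
$p+1$. Read an exchange as passing and its absence as settling; the
probabilities agree. In either case position $p+1$ then stores the active
particle, and position $p$ stores the new occupant of site $p+1$. Finally
$\Omega$ returns each occupant to its own site and the active particle to $j$.

Now repeat laps indefinitely. Until it settles, an active particle of
positive species meets the same $m\geq1$ weaker particles in cyclic order. It
displaces the $k$th with probability $(1-t)\sum_{l\geq0}t^{k-1+lm}$, which
equals \eqref{eq:choice}. Each displacement lowers the active species, so
almost surely a vacancy is active after finitely many laps. From then on laps
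have no effect, and site $j$ is vacant. This is the cascade defining $B_j$.
\end{proof}

\begin{eg}
Let $\lambda=(2,1,0)$ and $u=1-t$. Then $Z_1$ fixes $[012]$ and $[021]$, and
\[
[210]\mapsto t^2[210]+tu[012]+tu[120]+u^2[021],\qquad
[120]\mapsto t[120]+u[021].
\]
From $[210]$, repeated laps end at $[012]$ with probability
$tu/(1-t^2)=t/(1+t)$, and otherwise at $[021]$.
\end{eg}

\subsection{Interchanging two rates}

\begin{lem}\label{lem:B}
For $1\leq i<n$ we have
\begin{align}
B_jM_i&=M_iB_j\qquad(j\neq i,i+1),\label{eq:B1}\\
B_iM_i&=M_iB_{i+1},\label{eq:B2}\\
B_{i+1}M_i&=M_iB_i+(1-t)(B_{i+1}-B_i).\label{eq:B3}
\end{align}
\end{lem}

\begin{proof}
Since $\Omega M_i=M_{i-1}\Omega$, we have
\[
Z_jM_i=M_jM_{j+1}\cdots M_{j+n-2}\,M_{i-1}\,\Omega.
\]
For $j=i$ the right-hand side is $M_iZ_{i+1}$, because $M_{i-1}=M_{i+n-1}$.
For $j\neq i,i+1$, choose the representative of $j$ modulo $n$ with
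$j<i\leq j+n-2$. Move the last factor $M_{i-1}$ to the left until it meets
$M_i$, replace $M_{i-1}M_iM_{i-1}$ by $M_iM_{i-1}M_i$, and move the first of
these three factors to the front. This gives $Z_jM_i=M_iZ_j$. Both identities
pass to $r$th powers of the $Z$'s, so Lemma~\ref{lem:laps} yields
\eqref{eq:B1} and \eqref{eq:B2}.

Multiply \eqref{eq:B3} on the left by $M_i$. By \eqref{eq:B2} and the
quadratic relation, both sides become $(1-t)B_iM_i+tB_i$. For $t>0$ the
quadratic relation shows that $M_i$ is invertible, so \eqref{eq:B3} holds.
The case $t=0$ follows because \eqref{eq:choice} is continuous in $t$.
\end{proof}

For $0<a<b$, define
\begin{equation}\label{eq:R}
R_i(a,b)=\frac{(b-a)\,M_i+(1-t)\,a\,I}{b-ta}.
\end{equation}
This is the usual stochastic $R$-matrix. It is a convex combination of $M_i$
and $I$ in which both weights are positive.

\begin{prop}\label{prop:Q}
We have $Q(\x)\,\Omega=\Omega\,Q(\rho\x)$. If $1\leq i<n$ and $x_i<x_{i+1}$,
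then
\[
Q(\x)\,R_i(x_i,x_{i+1})=R_i(x_i,x_{i+1})\,Q(s_i\x).
\]
\end{prop}

\begin{proof}
The first identity is the rotational symmetry $B_j\Omega=\Omega B_{j+1}$ of
the dynamics. For the second, Lemma~\ref{lem:B} and the definition of $Q$
give
\begin{align*}
Q(\x)M_i-M_iQ(s_i\x)&=\frac{1-t}{x_{i+1}}\,(B_{i+1}-B_i),\\
Q(\x)-Q(s_i\x)&=\frac{x_i-x_{i+1}}{x_ix_{i+1}}\,(B_{i+1}-B_i).
\end{align*}
Multiply the first line by $x_{i+1}-x_i$ and the second by $(1-t)x_i$, and
add. The right-hand sides cancel.
\end{proof}

\subsection{Uniqueness of the stationary distribution}

\begin{lem}\label{lem:unique}
The weakly increasing configuration can be reached from every state. Hence
the stationary distribution is unique, and it spans the left kernel of
$Q(\x)$.
\end{lem}

\begin{proof}
Use only the cascades in which each active particle displaces the first
weaker one; these have positive probability. Fix $h\geq1$, and let
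$A=\{j:\eta_j<h\}$ and $K=|A|$. A bell at $j\in A$ leaves $A$ unchanged. A
bell at $j\notin A$ adds $j$ to $A$ and removes the next element of $A$
clockwise from $j$. So ringing $1,\dots,K$ in order makes $A=\{1,\dots,K\}$,
and further bells at these sites preserve this. Now ring $1,\dots,n$, then
$1,\dots,n-1$, and so on down to $1$. Afterwards $A$ is an initial segment
for every $h$, so the configuration is weakly increasing. The second
assertion holds for every finite chain with a single closed class.
\end{proof}

\section{Background on Macdonald and ASEP polynomials}\label{sec:background}

We follow the conventions of \cite{AMW24}. For $1\leq i<n$, the operator
\begin{equation}\label{eq:T}
(T_if)(\x)=tf(\x)-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\bigl(f(\x)-f(s_i\x)\bigr)
\end{equation}
acts on polynomials and satisfies $T_i^2=(t-1)T_i+t$.

\begin{defn}[\cite{KT07,CdGW15}]
The \emph{ASEP polynomials} $F_\eta\in\mathbb{Q}(q,t)[x_1,\dots,x_n]$, for
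$\eta\in S_\lambda$, are specified by taking $F_\lambda$ to be the monic
nonsymmetric Macdonald polynomial $E_\lambda$ and imposing the \emph{qKZ
relations}
\begin{align}
T_iF_\eta&=F_{s_i\eta}\quad\text{if }\eta_i>\eta_{i+1},\label{eq:kz1}\\
T_iF_\eta&=tF_\eta\quad\text{if }\eta_i=\eta_{i+1},\label{eq:kz2}\\
q^{\eta_n}F_\eta(\x;q,t)&=F_{\rho\eta}(qx_n,x_1,\dots,x_{n-1};q,t).
\label{eq:kz3}
\end{align}
Their sum over $S_\lambda$ is the \emph{Macdonald polynomial}
$P_\lambda(\x;q,t)$.
\end{defn}

We quote two classical facts, needed only to know that the quotient in
Theorem~\ref{thm:main} is defined. First, each coefficient of $E_\lambda$ is
a polynomial in $q$ and $t$ divided by a product of factors $1-q^at^b$ with
$a,b\geq1$ \cite[Theorem 3.5.1]{HHL08}. By \eqref{eq:kz1} the same is true of
each $F_\eta$, so we may set $q=1$ for any $t\in[0,1)$. Second,
$P_\lambda(\x;1,t)$ is the elementary symmetric polynomial $e_{\lambda'}(\x)$
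of the conjugate partition \cite[Chapter VI, Section 4]{Mac95}, and so it is
positive.

Write $F(\x)$ for the row vector
$\bigl(F_\eta(\x;1,t)\bigr)_{\eta\in S_\lambda}$.

\begin{prop}\label{prop:F}
We have $F(\x)\,\Omega=F(\rho\x)$. If $1\leq i<n$ and $x_i<x_{i+1}$, then
\[
F(\x)\,R_i(x_i,x_{i+1})=F(s_i\x).
\]
\end{prop}

\begin{proof}
The first identity is \eqref{eq:kz3} at $q=1$. For any row vector $v$,
\begin{equation}\label{eq:vM}
(vM_i)_\eta=
\begin{cases}
v_{s_i\eta}+(1-t)v_\eta&\text{if }\eta_i>\eta_{i+1},\\
v_\eta&\text{if }\eta_i=\eta_{i+1},\\
t\,v_{s_i\eta}&\text{if }\eta_i<\eta_{i+1}.
\end{cases}
\end{equation}
For $v=F(\x)$ this equals $(T_i+1-t)F_\eta$ in every case. The first two
cases are \eqref{eq:kz1} and \eqref{eq:kz2}. In the third,
$F_\eta=T_iF_{s_i\eta}$ and $(T_i+1-t)T_i=t$. Substituting \eqref{eq:T}, we
find
\[
(x_{i+1}-x_i)\,F(\x)M_i=(x_{i+1}-tx_i)\,F(s_i\x)-(1-t)\,x_i\,F(\x),
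\]
which is the second identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that the row vector $v=F(\x)Q(\x)$ is zero. Its entries are rational
functions of $(\x,t)$ with no poles in our range of parameters. It therefore
suffices to treat the open set where $0<t<1$ and $0<x_1<x_2<\dots<x_n$. There
we have the stochastic matrix
\[
W=R_1(x_1,x_2)\,R_2(x_1,x_3)\cdots R_{n-1}(x_1,x_n)\,\Omega.
\]
Applying $s_1,s_2,\dots,s_{n-1}$ in turn takes $\x$ to $(x_2,\dots,x_n,x_1)$,
and $\rho$ takes this back to $\x$. So Propositions~\ref{prop:Q}
and~\ref{prop:F}, used once for each factor, give
\[
Q(\x)W=WQ(\x)\qquad\text{and}\qquad F(\x)W=F(\x).
\]
Consequently $vW=F(\x)WQ(\x)=v$.

The matrix $W$ is irreducible. Indeed, from any state, the factor $R_i$ does
nothing with positive probability and applies $s_i$ with positive
probability. So one step of $W$ can take $\eta$ to $\rho\eta$, or to
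$\rho s_i\eta$ for any $1\leq i<n$. Hence $n$ steps can take $\eta$ to
$\rho^ns_i\eta=s_i\eta$, and the $s_i$ generate the symmetric group.

By the Perron--Frobenius theorem, $v$ is a multiple of the stationary
distribution of $W$. But the entries of $v$ sum to zero, because each row of
$Q(\x)$ does. Thus $v=0$.

By Lemma~\ref{lem:unique}, $F(\x)$ is now a multiple of $\pi_\lambda$, for
all positive $\x$ and all $t\in[0,1)$. Summing the entries shows that the
multiple is $P_\lambda(\x;1,t)$. \qed

\section{Symmetry of the path of the process}\label{sec:path}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
It is enough to compare $\x$ with $s_i\x$ for $k<i<n$, and we may assume that
$x_i<x_{i+1}$. Put $R=R_i(x_i,x_{i+1})$, and let $\mu_{\x}$ be the initial
distribution when the parameters are $\x$. Then $\mu_{\x}R=\mu_{s_i\x}$. In
the stationary case this follows from Theorem~\ref{thm:main},
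Proposition~\ref{prop:F} and the symmetry of $P_\lambda$. In the other case,
\eqref{eq:mallows} and \eqref{eq:vM} give $\mu M_i=\mu$, and so $\mu R=\mu$.

The finite-dimensional distributions of the trajectory on the sites
$1,\dots,k$ are given by expressions
\[
\mu_{\x}\,e^{\tau_1Q(\x)}D_1\,e^{\tau_2Q(\x)}D_2\cdots
e^{\tau_rQ(\x)}D_r\,\mathbf{1}.
\]
Here $\tau_1,\dots,\tau_r\geq0$, each $D_l$ is the diagonal indicator matrix
of a condition on $\eta_1,\dots,\eta_k$, and $\mathbf{1}$ is the column of
ones. Replace $\mathbf{1}$ by the equal vector $R\mathbf{1}$, and move $R$ to
the left. It commutes with each $D_l$, since it affects only sites $i$ and
$i+1$. By Proposition~\ref{prop:Q} it turns each $Q(\x)$ into $Q(s_i\x)$ as
it passes, and at the end it turns $\mu_{\x}$ into $\mu_{s_i\x}$.
\end{proof}

\begin{rem}
To satisfy \eqref{eq:mallows}, fix $\eta_1,\dots,\eta_k$ and give each
arrangement of the other entries a probability proportional to $t^N$, where
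$N$ counts the pairs $k<a<b\leq n$ with $\eta_a<\eta_b$. At $t=0$ this is the
deterministic initial condition $\eta_{k+1}\geq\dots\geq\eta_n$ of
\cite{AM23}. For $t>0$ that deterministic condition is not sufficient. For
example, take $k=1$ and start from $(0,1,0)$. The initial rate at which site
$1$ becomes occupied is $t/((1+t)x_2)$, which is not symmetric in $x_2$ and
$x_3$.
\end{rem}

\end{document}
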